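\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linktocpage=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\veps}{\varepsilon}

\begin{document}

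\title[Isometric embeddings of Lipschitz semialgebraic metrics]{Isometric embeddings of Lipschitz semialgebraic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we study the isometric embedding problem in the semialgebraic category. Let $X\subset\R^m$ be a compact connected semialgebraic set, possibly singular, endowed with a Riemannian metric $g$ with semialgebraic coefficients. We prove that if these coefficients are Lipschitz, then a semialgebraic homeomorphism maps $(X,g)$ isometrically onto a normally embedded subset of a Euclidean space. In particular, the normal embedding theorem of Birbrair and Mostowski holds with an isometry in place of a bi-Lipschitz map. The Lipschitz condition is sharp on the H\"older scale: for each $\theta<1$ there exists a $\theta$-H\"older semialgebraic metric on the square that has no isometric embedding definable in any o-minimal structure. The main step is to show that each Lipschitz semialgebraic function on $X$ is a coordinate of a semialgebraic map that multiplies the lengths of all paths by the same constant.
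\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{s1}

A subset of $\R^m$ is \emph{semialgebraic} if it is obtained from finitely many sets $\{P>0\}$, where $P$ is a polynomial, by taking unions, intersections and complements. A map is \emph{semialgebraic} if so is its graph. Let $X\subset\R^m$ be a compact semialgebraic set. By a \emph{path} in $X$ we mean a Lipschitz map $\gamma:[0,1]\to X$. If $X$ is connected, the \emph{inner distance} $d_X(p,q)$ is the infimum of the lengths of the paths that join $p$ and $q$, and $X$ is \emph{normally embedded} if $d_X(p,q)\leq C\|p-q\|$ for some constant $C$. A continuous map on $X$ is \emph{inner Lipschitz} if it multiplies the length of each path by at most a fixed constant. Lipschitz maps are of this type.

A \emph{semialgebraic metric} on $X$ is an expression $g=\sum_{i,j}g_{ij}\,dx_i\,dx_j$, where $(g_{ij})$ is a continuous semialgebraic map from $X$ to the positive definite symmetric $m\times m$ matrices. This includes the continuous semialgebraic Riemannian metrics on compact Nash submanifolds of $\R^m$, which we extend by the Euclidean product of the normal spaces. A continuous map $f:X\to\R^n$ is \emph{isometric} if the Euclidean length of $f\circ\gamma$ equals the $g$-length of $\gamma$ for each path $\gamma$.

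Nash proved that compact smooth manifolds have semialgebraic models \cite{n1} and that their Riemannian metrics are induced by embeddings in Euclidean spaces \cite{n2,n3}. The \emph{semialgebraic isometric embedding problem} asks for both conclusions at once: \emph{is a semialgebraic metric induced by a semialgebraic embedding?} The existence of tame isometric embeddings has also been put forward recently as a constraint on the moduli spaces of physical theories \cite{gpv}. The classical proofs \cite{n2,n3,gu} produce the embedding as the limit of an infinite process, so they give no algebraic information (see \cite{gr} for a survey). Even for a segment the obvious solution, the arc length, is an abelian integral and is usually transcendental.

The closest results in the literature are of two kinds. For polyhedra with flat simplices there exist piecewise linear isometric maps and embeddings, see Zalgaller \cite{zal}, Brehm \cite{br} and Minemyer \cite{mi}. For general semialgebraic sets the known results allow distortion. Kurdyka and Orro \cite{ko} approximate $d_X$ by semialgebraic distances, and Birbrair and Mostowski \cite{bm} prove that $X$ is semialgebraically bi-Lipschitz equivalent, for the inner distances, to a normally embedded set. Our main result allows curvature and singularities and has no distortion.

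\begin{thm}\label{main1}
Let $X\subset\R^m$ be a compact connected semialgebraic set and let $g$ be a semialgebraic metric on $X$ with inner Lipschitz coefficients. Then there exist $n\geq1$ and an isometric semialgebraic map $f:X\to\R^n$ such that $d_X(p,q)\leq C\|f(p)-f(q)\|$ for some constant $C$ and all $p,q\in X$. In particular, $f$ is a homeomorphism onto a normally embedded semialgebraic set.
\end{thm}

The statement has content even for the Euclidean metric, where it sharpens \cite{bm}.

\begin{cor}\label{lne}
Each compact connected semialgebraic set is semialgebraically isometric, with respect to the inner distances, to a normally embedded semialgebraic set.
\end{cor}

By \cite{n2} each continuous metric on a compact manifold is induced by a ${\mathcal C}^1$ embedding. The semialgebraic situation is different, and the hypothesis of Theorem \ref{main1} cannot be relaxed to any H\"older condition.

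\begin{thm}\label{main2}
For each $0<\theta<1$ there exists a semialgebraic metric on $[-1,1]^2$, with coefficients that are $\theta$-H\"older and analytic outside the origin, for which no isometric map to a Euclidean space is definable in an o-minimal expansion of the real field.
\end{thm}

Thus, the problem is solvable for all metrics of class ${\mathcal C}^{0,\theta}$ exactly when $\theta=1$. We do not bound the dimension $n$, and we do not decide which individual non-Lipschitz metrics admit semialgebraic embeddings. The map of Theorem \ref{main1} cannot be of class ${\mathcal C}^1$ in general, even if $X$ is a square (Remark \ref{notC1}).

Let us explain the strategy. Nash's twist \cite{n2} realizes $g$ by an explicit formula up to an error $\veps\sum_l da_l^2$, where the functions $a_l$ are built from the coefficients of $g$. Instead of iterating, we cancel this error exactly. Let us call \emph{similarity} a continuous semialgebraic map $X\to\R^n$ that multiplies the Euclidean lengths of all paths by the same positive constant.

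\begin{thm}\label{main3}
Each inner Lipschitz semialgebraic function on a compact semialgebraic set $X\subset\R^m$ is a coordinate of a similarity.
\end{thm}

We reduce Theorem \ref{main3} to a statement about sums of squares of differentials in a real closed field (Theorem \ref{local}). Nash functions are handled by a short argument that uses the differential equations they satisfy. The main difficulty is that a Lipschitz function may vary at several infinitesimal scales at once. A typical example is $x\sqrt y$ on $\{x^2\leq y\leq x\}$, where the naive correction of the lengths of the vertical segments produces a logarithm.

\vspace{1mm}
\noindent{\bf Structure of the article.}
In Section \ref{s2} we order quadratic differentials by means of sums of squares and we treat Nash functions and their homogenizations. Section \ref{s3} deals with monomials with rational exponents. In Section \ref{s4} we find Lipschitz coordinates in which a given function splits into terms of these two kinds, and we prove Theorem \ref{local}. In Section \ref{s5} we glue the local solutions and deduce Theorems \ref{main3} and \ref{main1}. Theorem \ref{main2} is proved in Section \ref{s6}.

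\section{Sums of squares of differentials}\label{s2}

In Sections \ref{s2} to \ref{s4} we work in a real closed field $R$ that contains $\R$. The letter $C$ stands for positive real constants, which may change from one occurrence to the next. We write $a\lesssim b$ if $|a|\leq C|b|$. The \emph{bounded} elements form the valuation ring $\Oo:=\{a\in R:\ a\lesssim1\}$, and we denote $\st:\Oo\to\R$ its residue map. The elements of its kernel are called \emph{infinitesimal}. For a tuple $x$ we denote $\R\langle x\rangle$ the real closure of $\R(x)$ in $R$. We refer to \cite{bcr} for the basic facts of real algebraic geometry.

Differentials are K\"ahler differentials of $R$ over $\R$, and a \emph{quadratic differential} is an element of the symmetric square of $\Omega_{R/\R}$. For a finite tuple $b$ we write $db^2:=\sum_i(db_i)^2$, and $\dlog a:=da/a$ if $a\neq0$. If $\varphi\in\Oo^k$ and $A$ is a Nash germ at $\st(\varphi)\in\R^k$, then $A(\varphi)\in\Oo$ is defined by extension of the ground field, and its differential is given by the chain rule.

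\subsection{An order for quadratic differentials}

\begin{defn}
Given quadratic differentials $\omega,\omega'$, we write $\omega\preceq\omega'$ if $\omega'-\omega=df^2$ for some finite tuple $f$ of elements of $\Oo$. For a finite tuple $b$ in $\Oo$ define
$$
\Gg(b):=\{a\in\Oo:\ da^2\preceq C\,db^2\text{ for some }C\}.
$$
\end{defn}

The relation $\preceq$ is transitive and compatible with sums and with multiplication by positive real numbers. For $a,a'\in\Oo$ and each real $\veps>0$ we have
\begin{equation}\label{cs}
\pm2\,da\,da'\preceq\veps\,da^2+\veps^{-1}\,da'^2.
\end{equation}
Consequently, $\Gg(b)$ is a real vector space. It contains $\R$ and the entries of $b$, and if it contains the entries of $b'$, then it contains $\Gg(b')$. If $Z$ is a tuple with $\|Z\|^2\in\R$, then $\sum_iZ_i\,dZ_i=0$, so for each $r\in R$
\begin{equation}\label{polar}
d(rZ)^2=\|Z\|^2\,dr^2+r^2\,dZ^2.
\end{equation}

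\begin{lem}\label{helix}
Let $r,t\in\Oo$ and let $b$ be a tuple in $\Oo$.
\begin{itemize}
\item[(i)] $\Gg(b)$ is a ring.
\item[(ii)] If $t\in\Gg(b)$ and $\st(t)>0$, then $\sqrt t\in\Gg(b)$.
\item[(iii)] $d(rt)^2\preceq C\,dr^2+4r^2\,dt^2$.
\item[(iv)] If $\omega\preceq\omega'$, then $r^2\omega\preceq r^2\omega'+C\,dr^2$.
\end{itemize}
\end{lem}
\begin{proof}
We use a classical spherical helix. If $|t|<1$, the triple
$$
Z:=\Big(\frac{t}{\sqrt3},\ \frac23t^3-t,\ \frac23(1-t^2)^{3/2}\Big)
\quad\text{satisfies}\quad\|Z\|^2=\frac49\quad\text{and}\quad dZ^2=\frac43\,dt^2.
$$

(i) The last equality shows that $t^3\in\Gg(t)$. After multiplying by a real constant this holds for each $t\in\Oo$. As $6t^2=(t+1)^3-(t-1)^3-2$, also $t^2\in\Gg(t)$. Thus, the vector space $\Gg(b)$ is stable under squares, so it is a ring.

(ii) Write $s:=\sqrt t$ and pick a real number $0<c<s$. As $s^2=c^2+(s-c)^2+2c(s-c)$,
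$$
\tfrac14\,dt^2=s^2\,ds^2=c^2\,ds^2+d\big(\tfrac12(s-c)^2\big)^2+2c\,d\big(\tfrac23(s-c)^{3/2}\big)^2,
$$
so $s\in\Gg(t)\subset\Gg(b)$.

(iii) If $|t|<1$, equality \eqref{polar} gives $\frac13\,d(rt)^2\preceq d(rZ)^2=\frac49\,dr^2+\frac43r^2\,dt^2$. In general apply this to $t/M$ for a large real number $M$.

(iv) By (iii) we have $0\preceq C\,dr^2+r^2\,dt^2$ for each $t\in\Oo$, and $\omega'-\omega$ is a finite sum of terms $dt^2$.
\end{proof}

\subsection{Nash's twist}
We borrow two devices from \cite{n2}. The first one is the following decomposition.

\begin{lem}\label{rankone}
Let $q_0$ be a positive definite quadratic form on $\R^k$. There exist finitely many linear forms $\ell_l$ on $\R^k$ and affine functions $c_l$ on the space of quadratic forms such that $c_l(q_0)>0$ and $q=\sum_lc_l(q)\ell_l^2$ for each $q$.
\end{lem}
\begin{proof}
Choose squares $\ell_1^2,\ldots,\ell_s^2$ that form a basis of the space of quadratic forms. For $\delta>0$ small $q_0-\delta\sum_{l\leq s}\ell_l^2$ is a sum of squares of linear forms. Add these to the list with coefficient $1$ and expand $q-q_0$ in the basis.
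\end{proof}

The second one is the twist, which we write with a rational parametrization of the circle. Given $p,t$ and an integer $k\geq1$, let $a:=p(1+t^2)/2$ and let $W_k(p,t)$ be the pair formed by the real and imaginary parts of
$$
\frac ak\Big(\frac{1+\sqrt{-1}\,t}{1-\sqrt{-1}\,t}\Big)^k.
$$
The fraction in parentheses has modulus $1$ and its logarithmic differential is $2\sqrt{-1}\,dt/(1+t^2)$. By \eqref{polar}
\begin{equation}\label{twist}
dW_k(p,t)^2=p^2\,dt^2+k^{-2}\,da^2.
\end{equation}

\begin{prop}\label{positive}
Let $b$ be a tuple in $\Oo$ and let $(g_{ij})$ be a symmetric matrix with entries in $\Gg(b)$ such that $(\st(g_{ij}))$ is positive definite. Then $\veps\,db^2\preceq\sum_{i,j}g_{ij}\,db_i\,db_j$ for some real $\veps>0$.
\end{prop}
\begin{proof}
Choose $\veps>0$ such that $(\st(g_{ij}))-2\veps I$ is positive definite. By Lemmas \ref{rankone} and \ref{helix}(ii)
$$
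\sum_{i,j}g_{ij}\,db_i\,db_j=2\veps\,db^2+\sum_lp_l^2\,dt_l^2,
$$
where $p_l\in\Gg(b)$ and $t_l:=\ell_l(b)$. By Lemma \ref{helix}(i) each $a_l:=p_l(1+t_l^2)/2$ belongs to $\Gg(b)$. Thus, $k^{-2}\sum_lda_l^2\preceq\veps\,db^2$ if $k$ is large. By \eqref{twist} we deduce $0\preceq\veps\,db^2+\sum_lp_l^2\,dt_l^2$, as required.
\end{proof}

\subsection{Nash functions and their homogenizations}
We will use twice the local structure of \'etale algebras.

\begin{fact}[{\cite[Ch.~V and VIII]{ra}}]\label{hensel}
Each element of the henselization of a local ring $S$ can be written as $p(z)/q(z)$, where $p,q\in S[{\tt z}]$, the element $z$ is a root of a monic polynomial $F\in S[{\tt z}]$ and both $q(z)$ and $F'(z)$ are units.
\end{fact}

The ring of Nash germs at a point of $\R^k$ is the henselization of the local ring of $\R[{\tt x}]$ at that point \cite[Ch.~8]{bcr}. Write a Nash germ $A$ as in Fact \ref{hensel} and let $D$ be a common denominator of the coefficients of $p,q,F$ that does not vanish at the point. The algebra generated by ${\tt x}$, $1/D$, $z$, $1/q(z)$ and $1/F'(z)$ contains $A$ and is stable under partial derivatives. Thus, \emph{there exist Nash germs $A_1:=A,A_2,\ldots,A_s$ whose partial derivatives are polynomials in ${\tt x},A_1,\ldots,A_s$}. This is a local form of the Artin--Mazur description of Nash functions \cite[\S8.4]{bcr}.

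\begin{prop}\label{nash}
Let $\varphi\in\Oo^k$, let $A$ be a Nash germ at $\st(\varphi)$ and let $\rho\in\Oo$. Then
\begin{itemize}
\item[(i)] $A(\varphi)\in\Gg(\varphi)$.
\item[(ii)] $\rho A(\varphi)\in\Gg(\rho,\rho\varphi_1,\ldots,\rho\varphi_k)$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $\psi_j:=A_j(\varphi)$ and $b:=(\varphi,\psi)$. We have $d\psi_j=\sum_iP_{ij}\,d\varphi_i$, where each $P_{ij}$ is a polynomial in $b$, so it belongs to $\Gg(b)$. Consider the quadratic form
$$
\|\xi\|^2+\sum_j\Big(\eta_j-\sum_iP_{ij}\xi_i\Big)^2
$$
in the variables $(\xi,\eta)$. Its coefficients belong to $\Gg(b)$, its image under $\st$ is positive definite and its value at $(d\varphi,d\psi)$ is $d\varphi^2$. By Proposition \ref{positive} $\veps\,db^2\preceq d\varphi^2$, so $\psi_1\in\Gg(\varphi)$.

(ii) Define $w:=\sqrt{1+\|\varphi\|^2}$, $r:=\rho w$ and $\Theta:=(1,\varphi)/w=(\Theta_0,\ldots,\Theta_k)$. Then $\|\Theta\|=1$ and $b:=r\Theta=(\rho,\rho\varphi)$. The tuple $\Theta\otimes\Theta:=(\Theta_i\Theta_j)_{i,j}$ has norm $1$ and $d(\Theta\otimes\Theta)^2=2\,d\Theta^2$. By \eqref{polar}
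$$
db^2=dr^2+r^2\,d\Theta^2\quad\text{and}\quad d(r\,\Theta\otimes\Theta)^2=dr^2+2r^2\,d\Theta^2=2\,db^2-dr^2.
$$
Hence, $r^2\,d\Theta^2\preceq db^2$ and $dr^2\preceq2\,db^2$. By (i) the element $h:=\Theta_0A(\Theta_1/\Theta_0,\ldots,\Theta_k/\Theta_0)$ satisfies $dh^2\preceq C\,d\Theta^2$. As $\rho A(\varphi)=rh$, Lemma \ref{helix}(iii) and (iv) provide real constants $C_i$ such that
$$
d(rh)^2\preceq C_1\,dr^2+4r^2\,dh^2\preceq C_2\,dr^2+C_3r^2\,d\Theta^2\preceq C_4\,db^2,
$$
as required.
\end{proof}

\section{Monomials with rational exponents}\label{s3}

Fix a tuple $x$ in $\Oo$ and write $\Gg:=\Gg(x)$. For each positive $\rho\in\Gg$ define
$$
\Aa(\rho):=\{\varphi\in\Oo:\ \rho\varphi\in\Gg\}.
$$
By Proposition \ref{nash}(ii), if the entries of $\varphi$ belong to $\Aa(\rho)$, so does $A(\varphi)$ for each Nash germ $A$ at $\st(\varphi)$. In particular, $\Aa(\rho)$ is an $\R$-algebra. If $\rho\lesssim P$ are positive elements of $\Gg$, then $\rho/P\in\Aa(P)$, so $\varphi\rho/P\in\Aa(P)$ for each $\varphi\in\Aa(P)$. This means that
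\begin{equation}\label{nested}
\Aa(P)\subset\Aa(\rho).
\end{equation}
Roots of infinitesimal elements are not covered by Proposition \ref{nash}. We obtain them from the following identity, valid for all non-zero $\sigma,b\in R$:
\begin{equation}\label{reflect}
db\cdot d(\sigma^2/b)=d\sigma^2-\sigma^2\big(\dlog(b/\sigma)\big)^2.
\end{equation}
Indeed, the left hand side is $\sigma^2(\dlog\sigma+\dlog(b/\sigma))(\dlog\sigma-\dlog(b/\sigma))$. We stress that $d\sigma^2$ always means $(d\sigma)^2$.

\subsection{Two scales}

\begin{lem}\label{two}
Let $\rho\lesssim P$ be positive elements of $\Gg$. Then $(\rho/P)^s\in\Aa(\rho)$ for each rational $s\geq0$.
\end{lem}
\begin{proof}
Write $v:=\rho/P$ and $\sigma_t:=Pv^t$. As $v\in\Aa(P)$, we have $\sigma_k\in\Gg$ for each $k\in\N:=\{0,1,\ldots\}$. Fix an integer $d\geq2$ and let $T$ be the finite set of the non-integral $t\in\frac1d\Z$ with $1<t<3$. As $\sigma_{1+1/d}=\rho v^{1/d}$ and $\Aa(\rho)$ is a ring, it is enough to prove: \emph{$\sigma_t\in\Gg$ for each $t\in T$}.

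Given $t\in T$, let $k:=0$ if $2t\in\N$ and $k:=\lfloor2t\rfloor-2$ otherwise. In both cases $k\in\N$, the numbers $2t-k$ and $2t-k-1$ belong to $T\cup\N$ and $(t-k)^2\neq(t-k-1)^2$. By \eqref{reflect}
$$
d\sigma_j\,d\sigma_{2t-j}=d\sigma_t^2-(t-j)^2\sigma_t^2(\dlog v)^2\quad\text{for }j=k,k+1.
$$
Eliminating the last term, we write $d\sigma_t^2$ as a real linear combination of the two left hand sides. In each of them the first factor is the differential of an element of $\Gg$. We apply \eqref{cs} with a small $\veps$ and add over $t\in T$ to get
$$
\sum_{t\in T}d\sigma_t^2\preceq\frac12\sum_{t\in T}d\sigma_t^2+C\,dx^2.
$$
Thus, $\sum_{t\in T}d\sigma_t^2\preceq2C\,dx^2$, as required.
\end{proof}

\subsection{Three scales}

\begin{lem}\label{three}
Let $\tau\lesssim\rho\lesssim P$ be positive elements with $\rho,P\in\Gg$. Assume that $(\tau/P)^\gamma\in\Aa(P)$ for each rational $\gamma\geq0$. Then $(\tau/\rho)^s\in\Aa(\rho)$ for each rational $s\geq0$.
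\end{lem}
\begin{proof}
Write $w:=\tau/\rho$ and $v:=\rho/P$. The hypothesis for $\gamma=1$ says that $\tau\in\Gg$, so $w\in\Aa(\rho)$. By \eqref{nested} and Lemma \ref{two} the ring $\Aa(\rho)$ also contains all non-negative rational powers of $wv$ and $v$. If $s\geq1$, then $\rho w^s=\tau w^{s-1}\in\Gg$ by Lemma \ref{two} applied to $\tau\lesssim\rho$, so $w^s\in\Aa(\rho)$.

We claim: \emph{if $0<s<1$ is rational, $s\neq\frac12$ and $w^{2s}\in\Aa(\rho)$, then $w^s\in\Aa(\rho)$}.

Let $\sigma:=\rho w^s$ and let $\Ll$ be the real vector space spanned by the products $db\,db'$ with $b,b'\in\Gg$. By \eqref{cs} it is enough to show that $d\sigma^2\in\Ll$. For a rational $\gamma\geq0$ let $b_\gamma:=P(wv)^\gamma\in\Gg$. We have
$$
\frac{\sigma^2}{b_\gamma}=\rho\,w^{2s-\gamma}v^{1-\gamma}=
\begin{cases}
\rho\,(wv)^{2s-\gamma}\,v^{1-2s}&\text{if }s<\frac12,\\
\rho\,w\,(wv)^{2s-1-\gamma}\,v^{2-2s}&\text{if }s>\frac12,
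\end{cases}
$$
so $\sigma^2/b_\gamma\in\Gg$ if $\gamma$ is small. Denote $\zeta:=\dlog(wv)$ and $\chi:=\dlog(w^sv)$. By \eqref{reflect}
$$
d\sigma^2-\sigma^2(\gamma\zeta-\chi)^2\in\Ll
$$
for infinitely many values of $\gamma$. The three coefficients of this polynomial in $\gamma$ belong to $\Ll$, that is,
\begin{equation}\label{coeff}
\sigma^2\zeta^2,\qquad\sigma^2\zeta\chi,\qquad d\sigma^2-\sigma^2\chi^2\ \in\Ll.
\end{equation}
Next we apply \eqref{reflect} with $b:=\rho$. We have $\sigma^2/\rho=\rho w^{2s}\in\Gg$ and $\dlog w=(\zeta-\chi)/(1-s)$, so
$$
d\sigma^2-\Big(\frac s{1-s}\Big)^2\sigma^2(\zeta-\chi)^2\in\Ll.
$$
Combined with \eqref{coeff}, this gives $\big(1-(\frac s{1-s})^2\big)\,d\sigma^2\in\Ll$. The real factor is non-zero because $s\neq\frac12$, and the claim follows.

Let $d\geq1$ be an integer. None of the numbers $2^j/(3d)$ equals $\frac12$, and they are $\geq1$ for large $j$. By descending induction on $j$ we obtain $w^{1/(3d)}\in\Aa(\rho)$. Each non-negative rational power of $w$ is an integral power of one of these elements, as required.
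\end{proof}

The exponent $\frac12$ excluded in the claim corresponds to the example $x\sqrt y$ of the Introduction. We reach it as $3\cdot\frac16$.

\subsection{Arbitrary monomials}
If $u$ is a tuple of positive elements, a \emph{monomial in $u$} is a product $\prod_ju_j^{e_j}$ with exponents $e_j\in\Q$.

\begin{prop}\label{monomial}
Let $0<u_1\leq\cdots\leq u_m$ be elements of $\Gg$. Then each bounded monomial in $u_1,\ldots,u_m$ belongs to $\Aa(u_1)$.
\end{prop}
\begin{proof}
Set $u_{m+1}:=1$. We prove by descending induction on $j$ that the bounded monomials in $u_j,\ldots,u_{m+1}$ belong to $\Aa(u_j)$. The case $j=m+1$ is trivial. Let $\rho:=u_j\lesssim P:=u_{j+1}$ and let $\mu=\rho^e\nu$ be bounded, where $\nu$ is a monomial in $u_{j+1},\ldots,u_{m+1}$. If $e=0$, use the induction hypothesis and \eqref{nested}. Otherwise $\mu=(\rho/\tau)^e$ with $\tau:=\nu^{-1/e}$. Observe that if $\tau\lesssim P$, the induction hypothesis gives $(\tau/P)^\gamma\in\Aa(P)$ for each rational $\gamma\geq0$, and in particular $\tau\in\Gg$. There are three cases.
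\begin{itemize}
\item If $e<0$, then $\tau\lesssim\rho\lesssim P$ and Lemma \ref{three} applies.
\item If $e>0$ and $\tau\lesssim P$, then Lemma \ref{two} applies to $\rho\lesssim\tau$.
\item If $e>0$ and $P\lesssim\tau$, then $\mu=(\rho/P)^e(P/\tau)^e$. The first factor belongs to $\Aa(\rho)$ by Lemma \ref{two} and the second one to $\Aa(P)\subset\Aa(\rho)$ by induction.
\end{itemize}
In all cases $\mu\in\Aa(\rho)$, as required.
\end{proof}

\section{Elements with bounded derivatives}\label{s4}

We say that $x\in R^m$ is a \emph{generic point} if its entries are bounded and algebraically independent over $\R$. In that case each $a\in\R\langle x\rangle$ is the value at $x$ of a Nash function on an open semialgebraic subset of $\R^m$ whose extension to $R$ contains $x$. The partial derivatives $\partial a/\partial x_i\in\R\langle x\rangle$ are the values at $x$ of those of this function. The purpose of this section is to prove the following.

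\begin{thm}\label{local}
Let $x\in R^m$ be a generic point and let $a\in\R\langle x\rangle$ be a bounded element with bounded partial derivatives. Then $a\in\Gg(x)$.
\end{thm}

\subsection{Lipschitz cells}
An \emph{$L$-regular cell} is a set that, in suitable linear coordinates, is a semialgebraic ${\mathcal C}^1$ cell all of whose defining functions have bounded derivatives.

\begin{fact}[\cite{ku,kp}]\label{cells}
Each bounded semialgebraic subset of $\R^m$ is a finite union of $L$-regular cells. For each such cell $\Gamma$ there exists a constant $C$ such that any two points $p,q\in\Gamma$ are joined inside $\Gamma$ by a path of length $\leq C\|p-q\|$.
\end{fact}

Thus, inner Lipschitz functions and ${\mathcal C}^1$ functions with bounded derivatives are Lipschitz on each such cell. An $L$-Lipschitz semialgebraic function $f$ on $\Gamma$ has the Lipschitz semialgebraic extension $y\mapsto\inf_{p\in\Gamma}(f(p)+L\|y-p\|)$ to $\R^m$. In particular, \emph{if $z$ is a generic point, each element of $\R\langle z\rangle$ with bounded partial derivatives is the value at $z$ of a Lipschitz semialgebraic function defined on the whole space}. To see this, decompose a bounded open semialgebraic set on which the corresponding Nash function has bounded derivatives, and take the cell whose extension to $R$ contains $z$.

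\subsection{Monomialization in Lipschitz coordinates}
Let $u$ be a tuple of positive elements. Denote $\Nn(u)$ the ring of the elements $A(\mu)$, where $\mu$ is a finite tuple of bounded monomials in $u$ and $A$ is a Nash germ at $\st(\mu)$. It is stable under composition with Nash germs, and its units are its non-infinitesimal elements. We say that an element is \emph{$u$-normal} if it is either zero or the product of a monomial in $u$ and a unit of $\Nn(u)$. The following properties are immediate.
\begin{itemize}
\item[(N1)] Bounded $u$-normal elements belong to $\Nn(u)$.
\item[(N2)] Products and quotients of $u$-normal elements, and rational powers of positive ones, are $u$-normal.
\item[(N3)] If $a,b$ are $u$-normal and $a,b\lesssim a+b$, then $a+b$ is $u$-normal.
\end{itemize}
For (N3) assume $|b|\leq|a|\neq0$ and note that $1+b/a$ is a unit of $\Nn(u)$.

The next result is a version at a generic point of the preparation theorem of Parusi\'nski and Lion--Rolin \cite{pa,lr}. The idea of preparing with Lipschitz centers comes from the theory of Lipschitz stratifications \cite{pa,nv}. We include a proof of the precise form we need.

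\begin{lem}\label{prep}
Let $x\in R^m$ be a generic point and let $E\subset\R\langle x\rangle$ be finite. After a permutation of the entries of $x$ there exist bounded elements $\theta_j\in\R\langle x_1,\ldots,x_{j-1}\rangle$ with the following property. If $u_j:=|x_j-\theta_j|$, then the elements of $E$ are $u$-normal and all the derivatives $\partial\theta_j/\partial x_i$ belong to $\Nn(u)$.
\end{lem}
\begin{proof}
We proceed by induction on $m$, the case $m=0$ being trivial.

\noindent\emph{Step 1. We may assume $E\subset\R[x]$.} Let $K:=\R(x)$, valued by $\Oo\cap K$, and let $K^h\subset R$ be its henselization. By Fact \ref{hensel} and the implicit function theorem, each bounded element of $K^h$ has the form $A(\varphi)$, where $\varphi$ is a tuple in $\Oo\cap K$ and $A$ is a Nash germ at $\st(\varphi)$. Each element of $K^h$ is the product of an element of $K$ and a unit of $\Oo\cap K^h$. By (N1) and (N2) it is $u$-normal as soon as finitely many elements of $K$, which do not depend on $u$, are $u$-normal.

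Let now $a\in\R\langle x\rangle$ and $L:=K^h(a)$. Both $K^h$ and $L$ are henselian with residue field $\R$, so $d:=[L:K^h]$ is the index of their value groups \cite[\S3.3]{ep}. Choose positive $\pi_1,\ldots,\pi_d\in L$ whose values represent the $d$ cosets. Each $\pi_i^d$ is the product of a positive $f_i\in K$ and a positive unit, and by Hensel's lemma the latter is a $d$th power in $L$. So we may assume $\pi_i=f_i^{1/d}$. These elements form a basis of $L$ over $K^h$, and in the expansion $a=\sum_ia_i\pi_i$ the non-zero terms have different values. By (N2) and (N3) the element $a$ is $u$-normal if the $a_i\in K^h$ and the $f_i\in K$ are $u$-normal. Taking numerators and denominators completes the reduction.

\noindent\emph{Step 2. Choice of the last coordinate.} Denote $\widehat x_i$ the tuple obtained by deleting the $i$th entry of $x$. Let $D_i$ be the set of the elements $|x_i-\theta(\widehat x_i)|$, where $\theta:\R^{m-1}\to\R$ runs over the Lipschitz semialgebraic functions. One of these finitely many sets is coinitial in their union. After a permutation we may assume that each element of $D_1\cup\cdots\cup D_m$ is greater than or equal to some element of $D_m$. Write $x':=\widehat x_m$ and $R':=\R\langle x'\rangle$.

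We claim: \emph{for each $\zeta\in R'$ there exists $\delta\in D_m$ such that $\delta\lesssim x_m-\zeta$}.

The elements of $D_m$ are bounded, so we may assume $\zeta$ is bounded. Let $z:=(x',\zeta)$. The differentials $dz_1,\ldots,dz_m$ span a space of dimension $m-1$, so they satisfy a non-trivial relation $\sum_ic_i\,dz_i=0$. Pick $j$ with $|c_j|$ maximal. Then $\widehat z_j$ is a generic point, $R'=\R\langle\widehat z_j\rangle$ and the derivatives $\partial z_j/\partial z_i=-c_i/c_j$ are bounded. Hence, $z_j=\theta(\widehat z_j)$ for a Lipschitz semialgebraic function $\theta$, and
$$
|x_j-\theta(\widehat x_j)|\lesssim\|x-z\|=|x_m-\zeta|.
$$
The left hand side belongs to $D_j$, and the claim follows.

\noindent\emph{Step 3. Induction.} Factor each non-zero polynomial of $E$ over the real closed field $R'$. It is the product of a leading coefficient in $R'$ and factors of the types $x_m-\zeta_l$ and $(x_m-\zeta_l)^2+\eta_l^2$, where $\zeta_l,\eta_l\in R'$. By Step 2 there exists a bounded $\theta_m\in R'$ with bounded derivatives such that $u_m:=|x_m-\theta_m|\lesssim x_m-\zeta_l$ for each $l$. Apply the induction hypothesis to $x'$ and the finite set formed by the leading coefficients, the elements $\theta_m-\zeta_l$ and $\eta_l$ and the derivatives of $\theta_m$. This provides $\theta_1,\ldots,\theta_{m-1}$. By (N1) the derivatives of $\theta_m$ belong to $\Nn(u)$. In the sum
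$$
x_m-\zeta_l=\pm u_m+(\theta_m-\zeta_l)
$$
both terms are $\lesssim x_m-\zeta_l$. By (N3) this element is $u$-normal, and so is $(x_m-\zeta_l)^2+\eta_l^2$. By (N2) the elements of $E$ are $u$-normal, as required.
\end{proof}

\subsection{Removing one variable}
We need the following elementary substitute for the Perron transforms of \cite{zar}.

\begin{lem}\label{perron}
In a totally ordered $\Q$-vector space, finitely many positive elements are always non-negative linear combinations of some linearly independent positive elements.
\end{lem}
\begin{proof}
Suppose the positive elements $v_1,\ldots,v_k$ are linearly dependent. It is enough to find fewer positive elements that generate a cone containing them. After rescaling there is a relation $\sum_{i\in I}v_i=\sum_{j\in J}v_j$, where $I$ and $J$ are disjoint and non-empty. If $I$ or $J$ is a singleton, the corresponding element is redundant. Otherwise pick $i\in I$ and $j\in J$, say with $v_i\geq v_j$, and replace $v_i$ by $v_i-v_j$. The new cone contains the old one. Either the new element is zero and can be dropped, or we get a relation with fewer terms and repeat the argument.
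\end{proof}

\begin{lem}\label{split}
Let $u\in R^m$ be a generic point with positive entries and let $u':=(u_2,\ldots,u_m)$. If $a$ and $\partial a/\partial u_1$ belong to $\Nn(u)$, there exists $a_0\in\Nn(u')$ such that $a-a_0\in u_1\Nn(u)$.
\end{lem}
\begin{proof}
Write $a=A(\mu)$ and $\partial a/\partial u_1=B(\mu)$, where $\mu$ is a tuple of bounded monomials and $A,B$ are bounded Nash functions on an open cube $Q$ centered at $\st(\mu)$. We regard monomials also as functions on the positive orthant of $\R^m$. The subset $U:=\mu^{-1}(Q)$ of this orthant is open and it is convex in logarithmic coordinates. The Nash functions $\partial_1(A\circ\mu)$ and $B\circ\mu$ agree at the generic point $u$, so they agree on the connected set $U$. Consequently,
\begin{equation}\label{mvt}
|A(\mu(y_1,y'))-A(\mu(\widetilde y_1,y'))|\leq C|y_1-\widetilde y_1|\quad\text{if }(y_1,y'),(\widetilde y_1,y')\in U.
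\end{equation}

We claim: \emph{there exists $\tau\lesssim u_1$, which is a non-negative real multiple of a monomial in $u'$, such that $\widetilde\mu:=\mu(\tau,u')$ is defined and bounded and $\st(\widetilde\mu)\in Q$}.

Write $\mu_i=u_1^{e_i}\nu_i$, where $\nu_i$ is a monomial in $u'$. If $e_i\neq0$, then $\mu_i=(u_1/\tau_i)^{e_i}$ for $\tau_i:=\nu_i^{-1/e_i}$. Suppose first that $\st(\mu_i)\neq0$ for some $i$ with $e_i\neq0$. Then we take $\tau:=\st(u_1/\tau_i)\,\tau_i$, so $\st(\tau/u_1)=1$ and $\st(\widetilde\mu)=\st(\mu)$. Suppose next that $\mu_i$ is infinitesimal whenever $e_i\neq0$. If no $e_i$ is negative, take $\tau:=0$. In this case $U$ is stable under decreasing the first coordinate, so \eqref{mvt} holds by continuity also for $\widetilde y_1=0$. Otherwise take $\tau:=c\max\{\tau_i:\ e_i<0\}$ for a large real number $c$. Then $\tau/u_1$ is infinitesimal, $\widetilde\mu_i\leq c^{e_i}$ if $e_i<0$ and $\widetilde\mu_i\leq\mu_i$ if $e_i>0$. This proves the claim.

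Define $a_0:=A(\widetilde\mu)\in\Nn(u')$. The monomials in $u$ form a $\Q$-vector space of dimension $m$, written multiplicatively. Its quotient by the subspace of those that are units of $\Oo$ is totally ordered, the positive classes being the infinitesimal ones. By Lemma \ref{perron} there exists a basis $t_1,\ldots,t_m$ of the space of monomials such that:
\begin{itemize}
\item $t_1,\ldots,t_r$ are infinitesimal and $t_{r+1},\ldots,t_m$ are units of $\Oo$,
\item each one of $\mu_i$, $\widetilde\mu_i$, $\tau/u_1$ and $u_1$ is a real multiple of a monomial in $t$ in which the exponents of $t_1,\ldots,t_r$ are non-negative.
\end{itemize}
After replacing $t_1,\ldots,t_r$ by suitable roots these exponents are integers. Thus, the elements in the second item, and also $H:=A(\mu)-A(\widetilde\mu)$, are Nash germs at $\st(t)$ in the coordinates $t$. At the real points of the positive orthant close to $\st(t)$ both $\mu$ and $\widetilde\mu$ take values in $Q$ and $\tau/u_1$ is bounded, so $|H|\leq Cu_1$ by \eqref{mvt}. As $u_1$ is a unit times $t_1^{k_1}\cdots t_r^{k_r}$ with $k_i\in\N$, this inequality forces $H$ to vanish to order $\geq k_i$ along $\{t_i=0\}$ for each $i\leq r$. Hence, $H/u_1$ is a Nash germ and $a-a_0=H(t)\in u_1\Nn(u)$, as required.
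\end{proof}

We have all the ingredients to prove Theorem \ref{local}.

\begin{proof}[Proof of Theorem \ref{local}]
We proceed by induction on $m$. If $m=0$, then $a\in\R$. Let $m\geq1$, write $\Gg:=\Gg(x)$ and apply Lemma \ref{prep} to $a$ and its partial derivatives. By (N1) all of them belong to $\Nn(u)$. Each $\theta_j$ is bounded, has bounded derivatives and depends on fewer than $m$ variables. By induction $\theta_j\in\Gg$, so $u_j\in\Gg$.

The tuple $u$ is a generic point and $\R\langle u\rangle=\R\langle x\rangle$. The matrix $(\partial u_j/\partial x_i)$ is triangular, its diagonal entries are $\pm1$ and all its entries belong to $\Nn(u)$. The same holds for its inverse, so $\partial a/\partial u_j\in\Nn(u)$ for each $j$. We now relabel the entries of $u$ so that $u_1\leq\cdots\leq u_m$.

By Proposition \ref{monomial} the ring $\Aa(u_1)$ contains the bounded monomials in $u$. As it is stable under composition with Nash germs, it contains $\Nn(u)$. By Lemma \ref{split} there exists a bounded $a_0\in\R\langle u_2,\ldots,u_m\rangle$ such that
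$$
a-a_0\in u_1\Nn(u)\subset\Gg.
$$
The relation $d(a-a_0)^2\preceq C\,dx^2$ implies that $a-a_0$ has bounded derivatives with respect to $x$. The same holds for $a_0$, so its derivatives with respect to $u_2,\ldots,u_m$ are bounded too. By induction $a_0\in\Gg(u_2,\ldots,u_m)\subset\Gg$. We conclude $a\in\Gg$, as required.
\end{proof}

\section{Isometric embeddings}\label{s5}

\subsection{Coordinates of similarities}
Let $X\subset\R^m$ be a compact semialgebraic set. A continuous semialgebraic map $F:X\to\R^n$ is a similarity of ratio $c$ if and only if, for each path $\gamma$, the composition $F\circ\gamma$ is Lipschitz and $\|(F\circ\gamma)'\|=c\|\gamma'\|$ almost everywhere. Thus, the juxtaposition $(F,F')$ of two similarities is a similarity. Denote $\Gg(X)$ the set of the functions that are coordinates of some similarity on $X$.

\begin{lem}\label{glue}
The set $\Gg(X)$ has the following properties.
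\begin{itemize}
\item[(i)] It is a vector space that contains the affine functions.
\item[(ii)] Let $Y\subset\R^k$ be a compact semialgebraic set, let $\Phi\in\Gg(Y)$ and let $b:X\to Y$ be a map with components in $\Gg(X)$. Then $\Phi\circ b\in\Gg(X)$.
\item[(iii)] Let $b_1,\ldots,b_s\in\Gg(X)$ and let $a$ be a continuous semialgebraic function on $X$ such that $a(p)\in\{b_1(p),\ldots,b_s(p)\}$ for each $p\in X$. Then $a\in\Gg(X)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The inclusion $X\hookrightarrow\R^m$ is a similarity. We may juxtapose similarities, append constant coordinates and compose with rotations and homotheties of the target.

(ii) Let $(b,h)$ be a similarity on $X$ and let $F$ be a similarity on $Y$ of ratio $c$ that has $\Phi$ as a coordinate. Then $(F\circ b,ch)$ is a similarity on $X$.

(iii) Suppose first that $|a|=|b|$ for some $b\in\Gg(X)$. For each path $\gamma$ the continuous function $a\circ\gamma$ is Lipschitz and $|(a\circ\gamma)'|=|(b\circ\gamma)'|$ almost everywhere. So we may replace $b$ by $a$ in any similarity, and $a\in\Gg(X)$. In particular, $\Gg(X)$ is stable under absolute values, maxima and minima.

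In the general case we may therefore rearrange the functions $b_i$ pointwise and assume $b_1\leq\cdots\leq b_s$. At each point $a_i:=\max\{b_i,\min\{a,b_{i+1}\}\}$ equals either $b_i$ or $b_{i+1}$, so
$$
|2a_i-b_i-b_{i+1}|=b_{i+1}-b_i.
$$
By the first case $a_i\in\Gg(X)$. We conclude $a=b_1+\sum_{i<s}(a_i-b_i)\in\Gg(X)$.
\end{proof}

\begin{lem}\label{closure}
Let $\Gamma\subset\R^m$ be a bounded open $L$-regular cell and let $F:\Gamma\to\R^n$ be a Nash map such that $dF^2=c^2\,dx^2$ with $c>0$. Then $F$ extends to a similarity on $\cl(\Gamma)$.
\end{lem}
\begin{proof}
By Fact \ref{cells} the map $F$ is Lipschitz, so it has a Lipschitz semialgebraic extension to $\cl(\Gamma)$. Choose a Whitney stratification of the graph of this extension that is compatible with the graph of $F|_\Gamma$, see \cite[\S9.7]{bcr}. The strata of dimension $m$ lie over $\Gamma$ and their union is dense. Their tangent vectors $(v,w)$ satisfy $\|w\|=c\|v\|$. By Whitney's condition (a) so do the tangent vectors to every stratum.

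Let $\gamma$ be a path in $\cl(\Gamma)$ and let $\widehat\gamma:=(\gamma,F\circ\gamma)$. For almost every $t$ the path $\widehat\gamma$ is differentiable at $t$ and $t$ is not isolated in $\widehat\gamma^{-1}(S)$, where $S$ is the stratum that contains $\widehat\gamma(t)$. For such $t$ the vector $\widehat\gamma'(t)$ is tangent to $S$, so $\|(F\circ\gamma)'(t)\|=c\|\gamma'(t)\|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $a$ be an inner Lipschitz semialgebraic function on $X$. By Fact \ref{cells} there exist finitely many Lipschitz semialgebraic functions on $\R^m$ such that at each point of $X$ the function $a$ coincides with one of them. By Lemma \ref{glue}(iii) it is enough to prove: \emph{if $a:\R^m\to\R$ is Lipschitz and semialgebraic and $B\subset\R^m$ is a closed ball, then $a|_B\in\Gg(B)$}. We proceed by induction on $m$, the case $m=0$ being trivial.

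Consider an ordering of the field of rational functions $\R(x)$, where $x:=(x_1,\ldots,x_m)$, for which $x$ satisfies the inequality that defines $B$. Let $R$ be its real closure. Then $x$ is a generic point and $a(x)\in R$ is bounded and has bounded derivatives. By Theorem \ref{local} there exist a tuple $f$ in $R$ and a real $c>0$ such that
\begin{equation}\label{flat}
da^2+df^2=c^2\,dx^2.
\end{equation}
There is an open semialgebraic set $U\subset B$, whose extension to $R$ contains $x$, on which $a$ and $f$ are represented by Nash functions that satisfy \eqref{flat}. By the compactness of the constructible topology \cite[\S7.1]{bcr} finitely many of these sets $U$ suffice for all such orderings. The complement in $B$ of their union has dimension $<m$.

Decompose these sets into $L$-regular cells and let $\Gamma_1,\ldots,\Gamma_s$ be the open ones. Their closures cover $B$. By Lemma \ref{closure} the restriction of $a$ to $\cl(\Gamma_i)$ belongs to $\Gg(\cl(\Gamma_i))$.

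We claim: \emph{for each $\Gamma:=\Gamma_i$ there exists a retraction $r:B\to\cl(\Gamma)$ with components in $\Gg(B)$}.

In suitable linear coordinates $y$ we have
$$
\Gamma=\{\varphi_j(y_1,\ldots,y_{j-1})<y_j<\psi_j(y_1,\ldots,y_{j-1}):\ j=1,\ldots,m\}.
$$
The functions $\varphi_j,\psi_j$ are Lipschitz, so they extend to the closures of their domains, and $\cl(\Gamma)$ is described by the corresponding non-strict inequalities. Define recursively
$$
r_j:=\max\big\{\varphi_j(r_1,\ldots,r_{j-1}),\ \min\{y_j,\ \psi_j(r_1,\ldots,r_{j-1})\}\big\}.
$$
The map with coordinates $r_1,\ldots,r_m$ is a retraction of $\R^m$ onto $\cl(\Gamma)$. Both $\varphi_j(r_1,\ldots,r_{j-1})$ and $\psi_j(r_1,\ldots,r_{j-1})$ are Lipschitz semialgebraic functions of the $m-1$ linear forms $y_1,\ldots,y_{m-1}$. By the induction hypothesis and Lemma \ref{glue}(ii) they belong to $\Gg(B)$. So does $r_j$ by Lemma \ref{glue}(iii), and the claim follows.

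Denote $r^{(i)}$ the retraction onto $\cl(\Gamma_i)$. By Lemma \ref{glue}(ii) each $a\circ r^{(i)}\in\Gg(B)$, and it coincides with $a$ on $\cl(\Gamma_i)$. By Lemma \ref{glue}(iii) we conclude $a|_B\in\Gg(B)$, as required.
\end{proof}

\subsection{The embedding theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose $\veps>0$ such that the compact set $K:=\{(g_{ij}(p))-\veps I:\ p\in X\}$ consists of positive definite forms. By Lemma \ref{rankone} we can cover $K$ with finitely many open balls $V_\alpha$, each endowed with a decomposition $q=\sum_lc_{\alpha l}(q)\ell_{\alpha l}^2$ whose coefficients $c_{\alpha l}$ are positive on $\cl(V_\alpha)$. Let $\delta_\alpha$ be the distance to the complement of $V_\alpha$. The functions
$$
\delta_\alpha\sqrt{c_{\alpha l}}\,\Big(\sum_\beta\delta_\beta^2\Big)^{-1/2},
$$
extended by zero outside $V_\alpha$, are Lipschitz and semialgebraic on $K$. Composing them with $p\mapsto(g_{ij}(p))-\veps I$ and using a single index, we get
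$$
g=\veps\,dx^2+\sum_lp_l^2\,d\ell_l^2,
$$
where the $\ell_l$ are linear forms and the $p_l$ are inner Lipschitz semialgebraic functions on $X$. The functions $a_l:=p_l(1+\ell_l^2)/2$ are inner Lipschitz too.

By the normal embedding theorem \cite{bm} there exist an inner Lipschitz semialgebraic map $\iota$ from $X$ to a Euclidean space and a constant $C$ such that $d_X(p,q)\leq C\|\iota(p)-\iota(q)\|$ for all $p,q\in X$. Apply Theorem \ref{main3} to the components of $a:=(a_l)_l$ and $\iota$, and juxtapose the resulting similarities. We obtain a semialgebraic map $h$ such that $(a,\iota,h)$ is a similarity, say of ratio $c$. Pick an integer $k$ with $c^2/k^2\leq\veps$ and define
$$
f:=\Big(\big(W_k(p_l,\ell_l)\big)_l,\ \ \frac{\iota}k,\ \ \frac hk,\ \ \sqrt{\veps-\frac{c^2}{k^2}}\,x\Big).
$$
This map is semialgebraic and inner Lipschitz. By \eqref{twist} we have, at almost every point of each path,
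$$
df^2=\sum_lp_l^2\,d\ell_l^2+\frac{da^2+d\iota^2+dh^2}{k^2}+\Big(\veps-\frac{c^2}{k^2}\Big)dx^2=\sum_lp_l^2\,d\ell_l^2+\veps\,dx^2=g.
$$
Thus, $f$ is isometric. In addition, $d_X(p,q)\leq Ck\|f(p)-f(q)\|$, so $f$ is a homeomorphism onto its image and its inverse is Lipschitz. Hence, the paths in $f(X)$ are the images of the paths in $X$, and the inner distance of $f(X)$ corresponds to the distance defined by $g$. The latter is bounded by a multiple of $d_X$, so $f(X)$ is normally embedded, as required.
\end{proof}

Corollary \ref{lne} is the case $g=dx^2$.

\section{H\"older metrics}\label{s6}

The obstruction behind Theorem \ref{main2} is that a definable unit vector field along a definable arc can only turn through a finite angle.

\begin{lem}\label{turn}
Let $h>-1$ be a ${\mathcal C}^1$ function on an open set $U\subset\R^2$ and let $f:U\to\R^n$ be a ${\mathcal C}^2$ map such that $df^2=(1+h)^2\,dx^2+dy^2$. Then, denoting partial derivatives by subscripts,
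$$
\langle f_x,f_{xy}\rangle=(1+h)h_y\quad\text{and}\quad\langle f_x,f_{yy}\rangle=0.
$$
\end{lem}
\begin{proof}
The first equality is the derivative of $\|f_x\|^2=(1+h)^2$ with respect to $y$. As $\langle f_x,f_y\rangle=0$ and $\|f_y\|=1$, we have $\langle f_x,f_{yy}\rangle=-\langle f_{xy},f_y\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Pick an integer $k\geq2$ such that $1-1/k\geq\theta$. On $[-1,1]^2$ define
$$
g:=(1+h)^2\,dx^2+dy^2,\quad\text{where}\quad h(x,y):=\frac{x^{2k-1}y}{x^{2k}+y^2}\quad\text{and}\quad h(0,0):=0.
$$
As $|h|\leq\frac12|x|^{k-1}$, this is a semialgebraic metric, and it is analytic outside the origin.

Let us check first: \emph{$h$ is H\"older with exponent $1-1/k$}. The function $\lambda:=(x^{2k}+y^2)^{1/2}$ is Lipschitz on the square. As $|x|\leq\lambda^{1/k}$ and $|y|\leq\lambda$, we have $|h|\leq\lambda^{1-1/k}$ and $\|\nabla h\|\leq C\lambda^{-1/k}$. Let $p,q$ be two points at distance $\delta>0$. If $\lambda\geq\delta$ on the segment that joins them, the bound for the gradient gives $|h(p)-h(q)|\leq C\delta^{1-1/k}$. Otherwise $\lambda\leq C\delta$ at $p$ and $q$, and the bound for $|h|$ gives the same estimate.

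Suppose now that $f:[-1,1]^2\to\R^n$ is isometric and definable in an o-minimal expansion of the real field. We use the basic properties of such structures, see \cite{vd}. The map $f$ is of class ${\mathcal C}^2$ outside a closed definable set $S$ of dimension $\leq1$. The cardinalities of the fibers of $S$ over small values $x>0$ are uniformly bounded, so $S$ contains the germs at the origin of only finitely many of the arcs $\{y=cx^k,\ x>0\}$. By o-minimality there exist $0<c<1$ and $\eta>0$ such that $(x,cx^k)\notin S$ for $0<x<\eta$.

Consider the definable unit vector $V(x):=f_y(x,cx^k)$. We have $V'=f_{xy}+ckx^{k-1}f_{yy}$, so $\langle f_x,V'\rangle=(1+h)h_y$ by Lemma \ref{turn}. As $\|f_x\|=1+h$, we deduce
$$
\|V'(x)\|\geq h_y(x,cx^k)=\frac{1-c^2}{(1+c^2)^2}\cdot\frac1x.
$$
Thus, $\|V'\|$ is not integrable near $0$. But the components of $V$ are bounded and, by the monotonicity theorem, they are monotone near $0$. So their derivatives are integrable near $0$, which is a contradiction.
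\end{proof}

\begin{remark}\label{notC1}
The Lipschitz metric $(1+|y|)^2\,dx^2+dy^2$ on $[-1,1]^2$ has no isometric semialgebraic map $f$ of class ${\mathcal C}^1$. Otherwise, by Puiseux's theorem with parameters \cite{paw} there exist an open interval $J$ and an integer $d\geq1$ such that both maps $(x,t)\mapsto f_y(x,\pm t^d)$, where $t\geq0$, extend analytically to a neighborhood of $J\times\{0\}$. Consequently, for $x\in J$ the derivative $f_{xy}(x,y)$ tends to the derivative of $x\mapsto f_y(x,0)$ when $y\to0$ from either side. By Lemma \ref{turn} the product $\langle f_x,f_{xy}\rangle$ tends to $1$ from one side and to $-1$ from the other, which contradicts the continuity of $f_x$.
\end{remark}

\end{document}
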